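\documentclass[12pt]{article}
\usepackage{times,mathptmx,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}

\begin{document}

\begin{center}
\bf Short inductions for frieze patterns and Markoff polynomials
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\small
\noindent
{\sc Abstract}: Propp and his collaborators showed that frieze entries
and Markoff numbers count perfect matchings, and deduced that the
corresponding Laurent polynomials have positive coefficients.
This article gives short, self-contained proofs of these results.
The matchings model is verified by removing one triangle from a polygon.
Positivity of the Markoff polynomials is proved separately, by a two-line
induction step that uses no graphs, matrices, or Newton polygons.
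The same step proves positivity for the Markoff--Hurwitz equation in any
number of variables, which Propp left open for four variables.
\normalsize

\section{Introduction} \label{sec-intro}

Some recurrences that call for division at every step produce nothing but
{\it Laurent polynomials}, that is, polynomials in the initial variables
and their reciprocals. Fomin and Zelevinsky~\cite{FZL} found many such
recurrences. Often the coefficients are positive as well, and this tends
to be harder to explain.

For example, start from the triple $(x,y,z)$ and repeatedly replace one
entry by the sum of the squares of the other two, divided by the old entry.
This rule can be written in two ways:
$$Z' = \frac{X^2+Y^2}{Z} = \frac{x^2+y^2+z^2}{xyz}\,XY - Z .$$
The second form shows that the entries are Laurent polynomials.
But one form divides and the other subtracts, so neither reveals the signs
of the coefficients.

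Propp~\cite{P}, reporting on joint work with Carroll, Itsara, Le, Musiker,
Price, Thurston, and Viana, settled the signs by means of a combinatorial
model. Matchings between the vertices and the triangles of a triangulated
polygon give the frieze patterns of Conway and Coxeter, and polygons cut
from the triangular lattice give the Markoff numbers and the polynomials
above. The key identity in that treatment comes from Kuo's condensation
theorem for planar graphs~\cite{K}. Here we prove these results
(Theorems 2.1, 3.1, 3.2, 7.1, and 7.2 of~\cite{P}) directly.

In section~\ref{sec-ear}, the matching sums are shown to be $2\times2$
determinants, which makes condensation unnecessary.
Section~\ref{sec-frieze} reads off the consequences for frieze patterns.

In section~\ref{sec-positive}, which can be read on its own, we prove that
the Markoff polynomials have positive coefficients
(Theorem~\ref{thm-positive}). The idea is to carry three coefficientwise
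inequalities along the recurrence, chosen so that the subtracted term
cancels exactly. Section~\ref{sec-markoff} then identifies these
polynomials with matching sums.

Section~\ref{sec-other} extends the positivity argument to more variables.
Earlier proofs are discussed after the theorems to which they pertain.

\section{Triangulations and determinants} \label{sec-ear}

Let $T$ be a triangulation of a convex $n$-gon whose vertices are numbered
$1,\dots,n$ in cyclic order. Give each edge $ij$ of $T$, whether side or
diagonal, an indeterminate weight $x_{ij}=x_{ji}$.
For $i\ne j$, an {\it $(i,j)$-matching} is a bijection from the $n-2$
triangles of $T$ to the vertices other than $i$ and $j$ that sends each
triangle to one of its own corners. (Equivalently, it is a perfect matching
of the vertex--triangle incidence graph with $i$ and $j$ deleted.)
Each triangle contributes the weight of the edge opposite its chosen
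corner, and the weight of the matching is the product of these
contributions. Put
$$M_{ij}=M_{ji}=
\frac{\text{sum of the weights of the $(i,j)$-matchings}}
     {\text{product of the weights of the diagonals of $T$}},
\qquad M_{ii}=0 .$$
For instance, a quadrilateral with diagonal $13$ has two $(2,4)$-matchings,
and $M_{24}=(x_{12}x_{34}+x_{14}x_{23})/x_{13}$.

\begin{theorem}[Carroll and Price~\cite{CP}; Propp~\cite{P}]
\label{thm-ptolemy}
The $M_{ij}$ with $i\neq j$ are nonzero Laurent polynomials with positive
coefficients. They are the only rational functions that equal $x_{ij}$ on
the edges of $T$ and satisfy the Ptolemy relation
$$M_{ik}M_{jl}=M_{ij}M_{kl}+M_{il}M_{jk}$$
whenever $i,j,k,l$ are distinct and in cyclic order.
\end{theorem}

\begin{proof}
Let $n\ge4$ and let $aeb$ be an {\it ear} of $T$, that is, a triangle whose
{\it tip} $e$ lies in no other triangle. Removing it leaves a triangulation
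$T'$ with one diagonal fewer, since $ab$ has become a side. Write $M'$ for
the matching sums of $T'$. Then for $i,j\ne e$,
\begin{align}
M_{ij}&=M'_{ij}, \label{eq-old}\\
M_{ej}&=(x_{eb}M'_{aj}+x_{ae}M'_{bj})/x_{ab}. \label{eq-new}
\end{align}
Indeed, in an $(i,j)$-matching the ear must take $e$, and its contribution
$x_{ab}$ cancels the extra diagonal. In an $(e,j)$-matching the ear takes
$a$ or $b$, and what remains is an $(a,j)$- or $(b,j)$-matching of $T'$.
(If $j$ is $a$ or $b$, one choice is barred, in agreement with $M'_{jj}=0$.)

We now show by induction that there are two-dimensional vectors $\vp_i$ with
\begin{equation} \label{eq-det}
M_{ij}=\det(\vp_i,\vp_j)\qquad\text{for } i\le j .
\end{equation}
For a triangle $M_{ij}=x_{ij}$, and we take $\vp_1=(1,0)$,
$\vp_2=(x_{23}/x_{13},\,x_{12})$, $\vp_3=(0,x_{13})$.
A larger triangulation has two ears with non-adjacent tips, so it has an
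ear with $1<e<n$, $a=e-1$, $b=e+1$. Keep the vectors of $T'$ and set
$$\vp_e=(x_{eb}\,\vp_a+x_{ae}\,\vp_b)/x_{ab}.$$
Every $j\ne e$ satisfies $j\le a$ or $j\ge b$, so \eqref{eq-det} follows
from \eqref{eq-old}, \eqref{eq-new}, and bilinearity.
The Ptolemy relation for $i<j<k<l$ is now the three-term identity satisfied
by the determinants of any four vectors in a plane.

The same induction gives the remaining claims. Formulas \eqref{eq-old} and
\eqref{eq-new} show that $M_{ij}=x_{ij}$ on edges and that $M_{ij}\neq0$
for $i\ne j$, and the coefficients are positive by definition. Any other
solution agrees with $M$ on $T'$, and its Ptolemy relation for $a,e,b,j$
forces \eqref{eq-new}.
\end{proof}

Both ingredients of this proof are old. Writing frieze entries as
$2\times2$ determinants goes back to Coxeter~\cite{Cox}, and is the
Pl\"ucker model of cluster algebras of type $A$~\cite{FZ2}.
Removing ears is the usual method in the theory of
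friezes~\cite{CC,BCI}, and has been applied to weighted matchings of a
related kind~\cite{BC}; formula \eqref{eq-new} is a weighted form of Conway
and Coxeter's rule for marking vertices. The saving comes from running
\eqref{eq-new} on vectors, so that no product of two matching sums is ever
examined combinatorially. Other expansion formulas appear in~\cite{S,MSW}.

\section{Frieze patterns} \label{sec-frieze}

A {\it frieze pattern} of order $n$ has $n-1$ staggered rows, of which the
first and last consist of 1's. Whenever $B$ and $C$ are neighbors in a row,
with $A$ above them and $D$ below, it is required that $BC=AD+1$.
Here is an example of order 5:
$$
\begin{array}{ccccccccccccc}
\dots&1& &1& &1& &1& &1& &1&\dots\\
\dots& &1& &2& &2& &1& &3& &\dots\\
\dots&2& &1& &3& &1& &2& &2&\dots\\
\dots& &1& &1& &1& &1& &1& &\dots
\end{array}
$$
A {\it zig-zag} consists of one position in each of the rows
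$2,\dots,n-2$, with consecutive positions diagonally adjacent.

Given $T$, set the weights of the sides equal to 1. For integers $i,j$ with
$1\le j-i\le n-1$, place $M_{ij}$ (subscripts mod $n$) in row $j-i$ at
horizontal position $(i+j)/2$.

\begin{theorem}[Carroll and Price~\cite{CP}; Propp~\cite{P}]
\label{thm-frieze}
\mbox{}

(a) This array is a frieze pattern. It has glide-reflection symmetry, and
its rows have period $n$.

(b) When all weights are 1, its second row lists the numbers of triangles
at the successive vertices. Thus the array of matching counts is the
Conway--Coxeter frieze pattern of $T$.

(c) Indeterminates placed along any zig-zag extend to a unique frieze
pattern of rational functions. It has the symmetries in (a), and its
entries are Laurent polynomials with positive coefficients.
\end{theorem}

\begin{proof}
(a) The first and last rows hold the weights of the sides, and $BC=AD+1$ is
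the Ptolemy relation for $i,i+1,j,j+1$. The glide reflection is the equality
$M_{ij}=M_{j,i+n}$, and its square is translation by $n$.

(b) Let the vertices joined to $i$ be $v_0=i+1,v_1,\dots,v_r=i-1$, in cyclic
order, so that $r$ triangles meet at $i$. For $1\le s<r$, the Ptolemy
relation for $i,v_0,v_s,v_{s+1}$ reads $M_{v_0v_{s+1}}=M_{v_0v_s}+1$.
Since $M_{v_0v_1}=1$, we get $M_{i-1,i+1}=r$. The first two rows determine
the others, because no entry vanishes.

(c) A downward step changes $(i,j)$ to $(i-1,j)$ or $(i,j+1)$. So a zig-zag
is a nested family of $n-3$ diagonals, which is a triangulation, and (a)
supplies the extension. For uniqueness, apply $C=(AD+1)/B$ with $B$ a
leftmost entry of the zig-zag. The entries $A$ and $D$ are known and
$B\ne0$, so $C$ is determined, and replacing $B$ by $C$ gives a new zig-zag.
Repetition reaches every entry to the right, and the left is symmetric.
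\end{proof}

\section{Markoff polynomials} \label{sec-positive}

An {\it exchange} replaces one entry $Z$ of a triple $(X,Y,Z)$ by
$Z'=(X^2+Y^2)/Z$; any of the three positions may be used.
The {\it Markoff polynomials} are the entries of the triples obtained from
$(x,y,z)$ by sequences of exchanges. They take positive values at positive
$x,y,z$, so none of them is zero.

Put $\kappa=(x^2+y^2+z^2)/xyz$. The initial triple satisfies
$$X^2+Y^2+Z^2=\kappa XYZ .$$
Viewed as a quadratic in $Z$, this equation has $Z'$ as its other root.
Hence every triple we reach satisfies it, and $Z'=\kappa XY-Z$.

\begin{theorem}[Itsara, Musiker, Propp, and Viana~\cite{IMPV,P}]
\label{thm-positive}
Every Markoff polynomial is a Laurent polynomial in $x,y,z$ with positive
coefficients.
\end{theorem}

\begin{proof}
Write $F\succeq G$ if $F-G$ is a Laurent polynomial with nonnegative integer
coefficients. Such inequalities may be added, and may be multiplied by any
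$H\succeq0$. Call $(X,Y,Z)$ {\it good} if $X,Y\succeq0$ and there are
Laurent monomials $p,q$ (with coefficient 1) such that
$$\kappa X\succeq p+p^{-1},\qquad
  \kappa Y\succeq q+q^{-1},\qquad
  Z\succeq qX+pY .$$
In a good triple $Z\succeq0$ too. Since exchanges are involutions, we need
never exchange the newest entry. We claim that every triple after the
initial one is good when its newest entry is listed last.

By symmetry the first such triple is $(x,\,y,\,(x^2+y^2)/z)$, which is good
with $p=y/z$ and $q=x/z$. Now let $(X,Y,Z)$ be good. By symmetry again,
suppose that the next exchange replaces $Y$ by $Y'$. Then
\begin{align*}
Y'=\kappa XZ-Y &\;\succeq\; pZ+p^{-1}Z-Y \;\succeq\; pZ+(q/p)X,\\
\kappa Z &\;\succeq\; q\,\kappa X+p\,\kappa Y \;\succeq\; q/p+p/q .
\end{align*}
So $(X,Z,Y')$ is good, with monomials $p$ and $q/p$.
\end{proof}

The closest earlier argument is that of Gu\'eritaud~\cite{G}, who also
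inducts on the recurrence $Z'=\kappa XY-Z$ and bounds each polynomial below
by monomial multiples of its predecessors. His bounds hold away from one
exceptional monomial, which he tracks by determining the Newton polygons
and their corner coefficients. (In return he learns exactly which monomials
occur.) The bound by the sum $qX+pY$ has no exception and reproduces itself,
so that analysis is not needed.

Positivity can also be obtained by constructing Cohn matrices with
polynomial entries, multiplying them along the Farey tree, and identifying
an entry of each product with a Markoff polynomial; see~\cite{EVW,BG,D}.
It is a special case, too, of the general positivity theorems
in~\cite{MSW,LS}.

\section{Markoff numbers and matchings} \label{sec-markoff}

A {\it Markoff triple} is a solution of $a^2+b^2+c^2=3abc$ in positive
integers, and its entries are {\it Markoff numbers}.

Tile the plane by equilateral triangles, let $L$ be the lattice of vertices,
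and give the edges weight $x$, $y$, or $z$ according to their direction.
Let $\vu=\overrightarrow{PQ}$ be a primitive vector of $L$. If $PQ$ is an
edge, let $M(\vu)$ be its weight. Otherwise the triangles through which $PQ$
passes form a triangulated polygon, and we let $M(\vu)$ be the matching sum
$M_{PQ}$ of that polygon. This depends only on $\pm\vu$. For instance, the
long diagonal of a rhombus whose short diagonal has weight $z$ gives
$(x^2+y^2)/z$. When $x=y=z=1$, $M(\vu)$ is simply the number of matchings
(or 1, for an edge).

A {\it superbase} is a set $\{\pm\vu,\pm\vv,\pm(\vu+\vv)\}$ in which
$\vu,\vv$ is a basis of $L$ (a ``lax superbase'' in~\cite{Con}).
Applying $M$ to it gives an unordered triple.

\begin{theorem}[Carroll, Itsara, Le, Musiker, Price, and Viana;
see~\cite{P}] \label{thm-markoff}
The triples given by superbases are exactly those obtained from $(x,y,z)$ by
exchanges. At $x=y=z=1$ they are exactly the Markoff triples. In particular,
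the matching counts of the primitive vectors are exactly the Markoff numbers.
\end{theorem}

\begin{proof}
We first show that for every basis $\vu,\vv$,
\begin{equation} \label{eq-par}
M(\vu+\vv)\,M(\vu-\vv)=M(\vu)^2+M(\vv)^2 .
\end{equation}
Let $\Pi$ be the parallelogram $OACB$ with $\overrightarrow{OA}=\vu$ and
$\overrightarrow{OB}=\vv$. Its corners are its only lattice points. So the
edges that meet its interior run all the way across it, and they cut it into
pieces that fit together as a tree. Each piece lies in one lattice triangle.
Gluing these triangles along the cutting edges gives an abstract
triangulated polygon $T$ containing $\Pi$. The corners $O,A,C,B$ are
vertices of $T$, and they occur in this cyclic order because opposite sides
of $\Pi$ are disjoint arcs in $T$.

A side or diagonal $PQ$ of $\Pi$ is either an edge of $T$ or passes through
a chain of triangles of $T$. In the latter case $T$ is built from the chain
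by adding ears, which by \eqref{eq-old} leaves $M_{PQ}$ unchanged. In both
cases the matching sum $M_{PQ}$ of $T$ equals $M(\overrightarrow{PQ})$.
Thus \eqref{eq-par} is the Ptolemy relation for $O,A,C,B$.

Any two members of a superbase form a basis, and the third is their sum or
difference, up to sign. A {\it flip} trades the sum for the difference or
vice versa. By \eqref{eq-par}, the three flips of a superbase perform the
three exchanges on its triple. The shortest vectors form a superbase with
triple $(x,y,z)$. Every superbase can be reached from this one by flips:
the moves taking $(\vu,\vv)$ to $(\vv,\vu)$, $(\vu,-\vv)$, and
$(\vu+\vv,\vv)$ generate $GL_2(\Z)$, and each fixes or flips the superbase.
This proves the first assertion.

At $x=y=z=1$ we have $\kappa=3$, so these triples are Markoff triples.
Conversely, let $a\le b\le c$ be a Markoff triple with $b>1$. The quadratic
$t^2-3abt+a^2+b^2$ is negative at $t=b$, so exchanging $c$ replaces it by a
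positive integer less than $b$. Repeating, we arrive at $a=b=1$, and hence
at $(1,1,1)$ or its neighbor $(1,1,2)$. Finally, every primitive vector
belongs to a superbase.
\end{proof}

Reading \eqref{eq-par} off a parallelogram is the idea used in~\cite{P};
here Theorem~\ref{thm-ptolemy} takes the place of Kuo's theorem.
The descent in the last paragraph is Markoff's~\cite{Ma}.

\section{Further directions} \label{sec-other}

\subsection{Markoff--Hurwitz polynomials}

For an $N$-tuple $(X_1,\dots,X_N)$ with $N\ge3$, an exchange at $s$ replaces
$X_s$ by $X_s'=\sum_{i\ne s}X_i^2/X_s$. Propp~\cite[section 8.4]{P} observed
that for $N=4$ the resulting Laurent polynomials seem to have positive
coefficients, and I know of no earlier proof. No matchings model is needed
to obtain one.

\begin{theorem} \label{thm-hurwitz}
Every entry of a tuple obtained from $(x_1,\dots,x_N)$ by exchanges is a
Laurent polynomial with positive coefficients.
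\end{theorem}

\begin{proof}
Put $\kappa=\sum_i x_i^2/\prod_i x_i$ and
$t_{ij}=\kappa\prod_{l\ne i,j}X_l$. As in section~\ref{sec-positive},
exchanges preserve the equation $\sum_i X_i^2=\kappa\prod_i X_i$, and
$X_s'=t_{sr}X_r-X_s$ for any $r\neq s$. Again we never exchange the newest
entry. We claim that if $X_r$ is the newest entry, then all entries are
$\succeq0$ and there are Laurent monomials $p_i$ ($i\ne r$) with
$$t_{ir}\succeq p_i+p_i^{-1},\qquad X_r\succeq\sum_{i\ne r}p_iX_i .$$
After the first exchange this holds with $p_i=x_i/x_r$.
If the next exchange is at $s\ne r$, then
$$X_s'\;\succeq\;p_sX_r+p_s^{-1}X_r-X_s
      \;\succeq\;p_sX_r+\sum_{i\ne r,s}(p_i/p_s)X_i\;\succeq\;0 .$$
So take $p_r'=p_s$, and $p_i'=p_i/p_s$ for $i\ne r,s$. The exchange does not
alter $t_{rs}$ or $t_{is}$, and the required bound on $t_{rs}$ is already
known. For $i\neq r,s$, multiplying $X_r\succeq p_iX_i+p_sX_s$ by
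$\kappa\prod_{l\ne i,r,s}X_l$ gives
$$t_{is}\;\succeq\;p_i\,t_{sr}+p_s\,t_{ir}\;\succeq\;p_i/p_s+p_s/p_i ,$$
which completes the induction.
\end{proof}

\subsection{Lower-order terms}

Gu\'eritaud~\cite{G} conjectured that positivity survives when square-free
monomials with indeterminate coefficients are added to $\sum_i X_i^2$.
Theorem~\ref{thm-hurwitz} is the case in which these coefficients vanish.
In general the linear form of the exchange rule has further subtracted
terms, and the inequalities above do not account for them. It would be
interesting to find a larger family of inequalities that does.

\end{document}
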